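# Phonon sidebands of the Holstein polaron: gaps and linewidths at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strongly coupled Holstein polaron is analysed on the infinite square lattice, and on every hypercubic lattice, with no truncation of the phonon space. We prove that its entire spectrum splits into bands separated by true gaps. The high bands have width of order $tg^{-2/3}$, and the gaps collapse when this scale greatly exceeds the phonon energy. For the individual sidebands near the maxima of the spectral function and of the optical conductivity we derive the asymptotically exact linewidth. It is proportional to $tg^{-3/4}$ and thus parametrically larger than previous estimates.

## 1. Introduction

A progression of phonon sidebands is a standard signature of small polarons in the spectra of oxides and molecular solids [1]. The weights of the lines follow from the Franck–Condon principle. Their intrinsic widths are harder to obtain, because the strong lines belong to highly excited and massively degenerate multi-phonon states.

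We consider one electron described by the Holstein Hamiltonian [2] on $\mathbb Z^D$,

$$
\mathcal H=-t\sum_{\langle ij\rangle}(c_i^\dagger c_j+c_j^\dagger c_i)+\omega_0\sum_i b_i^\dagger b_i-g\omega_0\sum_i(b_i^\dagger+b_i)c_i^\dagger c_i . \tag{1}
$$

Here $t>0$. We write $z=2D$, $\varepsilon_p=g^2\omega_0$, $\alpha=\omega_0/t$ and $\lambda=\varepsilon_p/zt$.

Fehske, Loos and Wellein [3] computed the spectral function and the optical conductivity on square clusters of up to 18 sites. They found that a narrow polaron band separates from the rest of the spectrum at strong coupling. Dynamical mean-field theory shows further gaps opening successively as the coupling grows [4]. Accurate spectra are now available from several approximate and numerical methods [5–8].

Analytical knowledge of the high sidebands is much more limited. The Lang–Firsov approximation gives each of them the width $\sim te^{-g^2}$ [9,10]. Chubukov, Esterlis, Abanov and Prokof'ev [11] recently estimated the width of the strongest lines as $\sim t/g$, so that they would begin to overlap at $t\sim g\omega_0$. The only rigorous information on gaps at all energies that we know of comes from the norm of the hopping term (see Ref. [12]), and it requires $\alpha>2z$. For two sites, that is, for the quantum Rabi model, first-order level shifts [13] and high-energy asymptotics at fixed $g$ [14] are known.

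The aim of this paper is to determine the gaps and linewidths on the infinite lattice at strong coupling. The results cover every fixed $\alpha$, as well as a range with $\alpha\to0$. Section 2 states the results for the spectral function and the conductivity, and Sec. 3 proves them. Section 4 shows that the exponent in the gap criterion is optimal. Section 5 collects the conclusions.

## 2. Sideband spectra

We set $\omega_0=1$ and measure energies from $-\varepsilon_p$. With the electron held at site $i$, the phonon Hamiltonian is

$$
h_i=N-gX_i+g^2,\qquad X_i=b_i+b_i^\dagger,\qquad N=\sum_j b_j^\dagger b_j .
$$

Its eigenvalues are integers. Let $\Pi^i_n$ be its eigenprojector for $n\in\mathbb Z$, and put $\Pi_n=\Pi_n^0$. In the frame of the electron, the Hamiltonian at total momentum $K$ is

$$
H_K=h_0+V,\qquad V=-t\sum_a e^{iK\cdot a}\,\mathcal T_a . \tag{2}
$$

Here $a$ runs over the $z$ nearest-neighbour vectors and $\mathcal T_a$ translates the phonons, so that $\mathcal T_ah_i\mathcal T_a^{-1}=h_{i+a}$. The spectrum of $\mathcal H$ is the union of the spectra of the $H_K$.

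The letters $c,C$ denote positive constants that depend only on $D$. The small parameter of the theory is

$$
\tau=t\,g^{-2/3}=(z\lambda\alpha^2)^{-1/3}.
$$

### 2.1 Single-particle spectral function

The spectral function is

$$
\mathcal A_K(E)=\langle\Omega,\delta(E-H_K)\Omega\rangle , \tag{3}
$$

where $\Omega$ is the phonon vacuum. At temperature $T>0$ we use the standard thermofield doubling (see, e.g., Ref. [8]). Then $N$ becomes $\sum_j(b_j^\dagger b_j-\tilde b_j^\dagger\tilde b_j)$, and $\Omega$ becomes the product over sites of the normalized vectors $\sum_l e^{-l/2T}|l,l\rangle$. Equations (2) and (3) keep their form, and $h_i$ still has integer spectrum. We put $\nu=\coth(1/2T)$, with $\nu=1$ at $T=0$.

**Theorem 1.** *There are constants $c,C,g_0$ such that, if $g\ge g_0$ and $\tau\ln g\le c$, then for all $K$ and $T$*

$$
\operatorname{spec}H_K\subset\bigcup_{n\in\mathbb Z}\,[\,n-C\tau,\ n+C\tau\,]. \tag{4}
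$$

Thus $\mathcal A_K$ vanishes identically between the sidebands, at every energy and temperature. By the $n$-th sideband we mean the part of $\mathcal A_K$ with $|E-n|\le\frac12$. Define

$$
\phi(y)=\frac{e^{-y^2/2}}{\sqrt{2\pi}},\qquad F(y)=\frac1{2\pi}\int_0^\infty\frac{\phi(y-x)}{\sqrt x}\,dx .
$$

**Theorem 2.** *Fix $T\ge0$ and let $g\to\infty$ with $\tau(\ln g)^4\to0$. Let $n$ be an integer such that $y=(n-g^2)/(g\sqrt\nu)$ stays bounded. Uniformly in $K$, the $n$-th sideband has weight $[\phi(y)+o(1)]/(g\sqrt\nu)$, centroid $n+o(tg^{-3/4})$, and variance*

$$
\Gamma_n^2=z\,t^2g^{-3/2}\,\nu^{-1/4}\,[F(y)+o(1)]. \tag{5}
$$

A sufficiently large bounded range of $y$ contains all but an arbitrarily small part of the spectral weight. Since $F(0)\approx0.137$, the central line on the square lattice has $\Gamma_n\approx0.74\,tg^{-3/4}$ at $T=0$. The widths are very asymmetric: $F(y)\sim1/(2\pi\sqrt y)$ as $y\to+\infty$, whereas $F$ has Gaussian decay as $y\to-\infty$.

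The exponents have a simple interpretation, which the proofs do not use. A time $\theta$ after injection, the level of the occupied site has sunk by $g^2\theta^2$. A neighbouring level that started lower by $\sim g$ is crossed with slope $g^{3/2}$, and this gives a Landau–Zener amplitude $tg^{-3/4}$. The rare tangential crossings give $tg^{-2/3}$ and fix the band edges.

### 2.2 Optical conductivity

Let $T=0$. Let $\Psi_0$ be the lowest state at $K=0$, with energy $E_0$, and let $e$ be the unit vector along $x$. The Kubo formula reads

$$
\omega\,\sigma^{reg}_{xx}(\omega)\propto\langle\psi',\delta(\omega+E_0-H_{K=0})\psi'\rangle,\qquad \psi'=\frac{(\mathcal T_e-\mathcal T_{-e})\Psi_0}{\sqrt2}.
$$

By Theorem 1 the absorption consists of separate lines near $\omega=n-E_0$.

**Theorem 3.** *Let $g\to\infty$ with $\tau(\ln g)^4\to0$, and let $y=(n-2g^2)/(\sqrt2\,g)$ stay bounded. The $n$-th line carries the fraction $[\phi(y)+o(1)]/(\sqrt2\,g)$ of $\int\omega\sigma_{xx}^{reg}\,d\omega$, and its variance is*

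$$
(\Gamma_n^{opt})^2=(z-1)\,t^2g^{-3/2}\left[(2/3)^{1/4}F(y/\sqrt3)+o(1)\right]. \tag{6}
$$

The factor is $z-1$ because hopping back to the vacated site contributes only at higher order.

## 3. Theoretical approach

Although $\|V\|$ may be much larger than the spacing of the levels of $h_0$, the expansion of the resolvent in $V$ converges. We show this by a Birman–Schwinger type factorization, and then extract the moments of each line.

### 3.1 Resolvent expansion

For a bond $(0,a)$ put $b_-=(b_0-b_a)/\sqrt2$. Then

$$
h_{0}=\Big(b_--\frac g{\sqrt2}\Big)^{\!\dagger}\Big(b_--\frac g{\sqrt2}\Big)+M,\qquad h_{a}=\Big(b_-+\frac g{\sqrt2}\Big)^{\!\dagger}\Big(b_-+\frac g{\sqrt2}\Big)+M, \tag{7}
$$

where $M$ acts on the other modes and has integer spectrum. The overlaps $d_{ml}$ of the eigenstates of the two displaced oscillators satisfy

$$
|d_{l+k,l}|=|d_{l,l+k}|=|\mathcal L_l^k(2g^2)|,\qquad \mathcal L_l^k(x)=\sqrt{\frac{l!}{(l+k)!}}\;x^{k/2}e^{-x/2}L_l^k(x),
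$$

where $L_l^k$ are the Laguerre polynomials. The following bound is proved in the Appendix.

**Lemma 1.** *Let $g\ge g_0$ and $|m-l|\le g^2/4$. Then $|d_{ml}|\le Cg^{-2/3}$. If in addition $m,l\ge g^2$, then $|d_{ml}|\le C/g$.*

*Proof of Theorem 1.* Fix $n\in\mathbb Z$ and $0<\delta\le\frac12$. Set

$$
R=\sum_m r_m\Pi_m,\qquad r_n=\delta^{-1/2},\qquad r_m=|m-n|^{-1/2}\quad(m\ne n).
$$

Let $I=\{m:|m-n|\le g^2/8\}$, and split $R=R'+R''$, where $R'$ contains the terms with $m\in I$.

The norm of $R'\mathcal T_aR'$ equals that of $\sum_{m,l\in I}r_mr_l\,\Pi_m^0\Pi_l^a$. On each eigenspace of $M$ this operator is a finite matrix in the mode $b_-$. By Lemma 1 its Hilbert–Schmidt norm is at most $Cg^{-2/3}\sum_{m\in I}r_m^2$. For the terms containing $R''$ we use $\|R''\|\le3/g$ and $\|R\|\le\delta^{-1/2}$. Hence

$$
\eta:=2\|RVR\|\le C\tau\,(\delta^{-1}+\ln g). \tag{8}
$$

For complex $w$ with $|w-n|=\delta$ we can write $G=(h_0-w)^{-1}=RJR$ with $\|J\|\le2$. If $\eta\le\frac12$, the series

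$$
(H_K-w)^{-1}=\sum_{k\ge0}(-GV)^kG=R\sum_{k\ge0}(-J\,RVR)^k\,JR \tag{9}
$$

converges in norm. By (8) this happens when $\tau\ln g$ is small and $\delta$ exceeds a large multiple of $\tau$. Taking $w$ real and $n$ the nearest integer gives (4). ∎

### 3.2 Moments of a single line

From here to the end of Sec. 3 we assume $g\to\infty$ and $\tau(\ln g)^4\to0$. Let $P_n$ be the spectral projector of $H_K$ for $|E-n|\le\frac12$, and put $\mu_j=\langle\psi,(H_K-n)^jP_n\psi\rangle$.

**Lemma 2.** *Suppose that $\|\psi\|\le1$ and that, for all $m,l\in I$ and all $a$,*

$$
\|\Pi_l\psi\|^2\le C/g,\qquad\|\Pi_m\mathcal T_a\Pi_l\psi\|^2\le Cg^{-5/2}. \tag{10}
$$

*Then*

$$
\begin{aligned}
\mu_0&=\|\Pi_n\psi\|^2+o(g^{-1}),\\
\mu_1&=\langle\psi,\Pi_nV\Pi_n\psi\rangle+o(tg^{-7/4}),\\
\mu_2&=\|\Pi_nV\Pi_n\psi\|^2+o(t^2g^{-5/2}).
\end{aligned}\tag{11}
$$

*Proof.* Take $\delta=\frac12$, so that $\eta\le C\tau\ln g$. From (10) and $\|R''\|\le 3/g$ we get, for $l\in I$,

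$$
\|R\psi\|^2\le Cg^{-1}\ln g,\qquad\|RV\Pi_l\psi\|^2\le Ct^2(g^{-5/2}\ln g+g^{-3}).
$$

In $G=\sum_l\Pi_l/(l-w)$, the terms with $l\notin I$ have total norm $O(g^{-2})$. The absolute values of the other coefficients sum to $O(\ln g)$. Therefore

$$
B:=\sup_{|w-n|=1/2}\|RVG\psi\|\le Ctg^{-5/4}(\ln g)^{3/2}.
$$

Now insert (9) into

$$
\mu_j=-\frac1{2\pi i}\oint_{|w-n|=1/2}(w-n)^j\langle\psi,(H_K-w)^{-1}\psi\rangle\,dw .
$$

Inside the contour, the term of order $k$ in $V$ is singular only at $w=n$, where it has a pole of order at most $k+1$. So the terms with $k<j$ vanish, and the term $k=j$ gives the leading expression in (11).

The expectation of the first-order term of (9) is at most $2\|R\psi\|B$. That of the term of order $k\ge2$ is at most $2B^2\eta^{k-2}$. The errors for $j=0,1,2$ are therefore $O(\|R\psi\|B+B^2)$, $O(B^2)$ and $O(\eta B^2)$. These have the orders stated in (11). ∎

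### 3.3 Evaluation for the spectral function

Put $\gamma(s)=\nu(1-\cos s)+i\sin s$, so that the free correlation function is $\langle X_i(s)X_j(0)\rangle=\delta_{ij}\gamma''(s)$. Let $r(\theta)$, $0\le\theta\le s$, be a piecewise constant electron path. By Wick's theorem, the expectation in $\Omega$ of the evolution generated by $h_{r(\theta)}$ is

$$
\exp\Big[-ig^2s-g^2\iint_{0<\theta'<\theta<s}\delta_{r(\theta)r(\theta')}\,\gamma''(\theta-\theta')\,d\theta'd\theta\Big]. \tag{12}
$$

A site visited once, for a time $s$, contributes the factor $e^{-g^2\gamma(s)}$. Since $\Pi_n^i=\int_0^{2\pi}e^{is(n-h_i)}ds/2\pi$, we obtain

$$
p_n:=\|\Pi_n\Omega\|^2=\int_{-\pi}^{\pi}\frac{ds}{2\pi}\,e^{ins-g^2\gamma(s)} .
$$

Thus $p_n\le C/g$ for all $n$. Dominated convergence gives $p_n=[\phi(y)+o(1)]/(g\sqrt\nu)$ for bounded $y$. For distinct neighbours $a,a'$, (12) factorizes, and

$$
\langle\Omega,\Pi^0_n\Pi^a_n\Omega\rangle=p_n^2,\qquad\langle\Omega,\Pi^{a'}_n\Pi^0_n\Pi^a_n\Omega\rangle=p_n^3 . \tag{13}
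$$

The linewidth comes from the path that returns to its starting site. This path determines $q_{ml}=\|\Pi^a_m\Pi^0_l\Omega\|^2$.

**Lemma 3.** *For all $m,l$ we have $q_{ml}\le Cg^{-5/2}$. For $n$ and $y$ as in Theorem 2,*

$$
q_{nn}=g^{-5/2}\nu^{-3/4}\,[\phi(y)F(y)+o(1)]. \tag{14}
$$

*Proof.* Let the path stay at $0,a,0$ for times $s_1,u,s_2$, and put $s=s_1+u+s_2$. The exponent in (12) is

$$
-g^2\left[\gamma(s)+2\gamma(u)+\gamma(s_1)-\gamma(s_1+u)+\gamma(s_2)-\gamma(s_2+u)\right].
$$

By the addition theorems this equals

$$
-g^2[\gamma(s)+2\gamma(u)]+\zeta\cos\frac{s_1-s_2}2,\qquad \zeta=4g^2\sin\frac u2\,\Big(\nu\sin\frac s2+i\cos\frac s2\Big).
$$

Integrating $s_1$ over a period at fixed $s,u$ produces a Bessel function:

$$
q_{ml}=\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi}\frac{ds\,du}{(2\pi)^2}\,e^{ils+i(m-l)u}\,e^{-g^2[\gamma(s)+2\gamma(u)]}\,I_0(\zeta). \tag{15}
$$

Write $S=\sin(s/2)$ and $U=\sin(u/2)$. We use $|I_0(\zeta)|\le Ce^{|\operatorname{Re}\zeta|}|\zeta|^{-1/2}$, $|\zeta|\ge4g^2|U|$, and

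$$
g^2\operatorname{Re}[\gamma(s)+2\gamma(u)]-|\operatorname{Re}\zeta|=g^2\nu\,(2S^2+4U^2-4|SU|)\ge cg^2\nu\,(s^2+u^2).
$$

The integrand is therefore bounded by $C(g^2|u|)^{-1/2}e^{-cg^2\nu(s^2+u^2)}$. This proves the first claim.

For $m=l=n$, substitute $(s,u)=(\sigma,v)/(g\sqrt\nu)$ and put $\beta=2g/\sqrt\nu$. At fixed $\sigma$ and $v\neq0$,

$$
\begin{aligned}
ins-g^2\gamma(s)&=iy\sigma-\sigma^2/2+o(1),\\
2g^2\gamma(u)&=i\beta v+v^2+o(1),\\
\zeta&=i\beta v+\sigma v+o(1).
\end{aligned}
$$

For bounded $\operatorname{Re}\zeta$, with principal branches,

$$
I_0(\zeta)=\frac{e^{\zeta}}{\sqrt{2\pi\zeta}}+\frac{e^{-\zeta}}{\sqrt{-2\pi\zeta}}+O(|\zeta|^{-3/2}).
$$

The bound on the integrand justifies dominated convergence. The second term carries the factor $e^{-2i\beta v}$ in (15), and it drops out by the Riemann–Lebesgue lemma. We are left with

$$
g^{5/2}\nu^{3/4}q_{nn}=\iint\frac{d\sigma\,dv}{(2\pi)^2}\,\frac{e^{iy\sigma-(\sigma-v)^2/2-v^2/2}}{\sqrt{4\pi iv}}+o(1).
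$$

The $\sigma$ integral gives $2\pi\phi(y)e^{iyv}$. The Fourier transform $(4\pi iv)^{-1/2}=(2\pi)^{-1}\int_0^\infty x^{-1/2}e^{-ixv}dx$ then yields (14). ∎

*Proof of Theorem 2.* The bounds on $p_l$ and $q_{ml}$ give (10) for $\psi=\Omega$. Put $\epsilon_K=-t\sum_ae^{iK\cdot a}$. Since $\mathcal T_a\Pi_n\Omega=\Pi_n^a\Omega$, Eq. (13) implies

$$
\langle\Omega,\Pi_nV\Pi_n\Omega\rangle=\epsilon_Kp_n^2,\qquad\|\Pi_nV\Pi_n\Omega\|^2=zt^2q_{nn}+(\epsilon_K^2-zt^2)\,p_n^3 . \tag{16}
$$

Lemmas 2 and 3 now give the weight $\mu_0$ and the shift $\mu_1/\mu_0=o(tg^{-3/4})$. They also give (5) for $\mu_2/\mu_0-(\mu_1/\mu_0)^2$. ∎

The scale $tp_n\sim t/g$ of Ref. [11] appears in (16) as the first-order dispersion of the centroid. The width exceeds it by a factor of order $g^{1/4}$.

### 3.4 Evaluation for the conductivity

*Proof of Theorem 3.* Let $\Phi_i$ be the ground state of $h_i$, which is a coherent state at site $i$. We first treat $\psi=(\Phi_e-\Phi_{-e})/\sqrt2$. Three facts are needed.

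(A) If $i\notin\{j_1,\dots,j_k\}$, the phonon number at $i$ commutes with all the $h_{j_1},\dots,h_{j_k}$. In $\Phi_i$ it has the Poisson law $p_l$, so

$$
\langle\Phi_i,\Pi^{j_1}_{n_1}\cdots\Pi^{j_k}_{n_k}\Phi_i\rangle=\sum_lp_l\,\langle\Omega,\Pi^{j_1}_{n_1-l}\cdots\Pi^{j_k}_{n_k-l}\Omega\rangle .
$$

(B) If the left vector in (A) is replaced by $\Phi_{i'}$ with $i'\ne i$, the modulus is at most $e^{-g^2/2}$, because $\Phi_{i'}$ has no phonon at $i$.

(C) The state $\Phi_a$ has $M=0$ in (7). Hence $\|\Pi^a_m\Pi^0_l\Phi_a\|=|d_{ml}|\,\|\Pi^0_l\Phi_a\|$.

By (A), $\|\Pi_l\Phi_a\|^2$ is the Poisson law of mean $2g^2$. It is at most $C/g$, and together with (B) it gives $\|\Pi_n\psi\|^2=[\phi(y)+o(1)]/(\sqrt2g)$. For large $g$ all members of $I$ exceed $g^2$. By Lemma 1 the norm in (C) is therefore $O(g^{-3/2})$ for $m,l\in I$. This, with (A) and Lemma 3 for the other bonds, verifies (10).

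At $K=0$,

$$
\Pi_nV\Pi_n\psi=-\frac t{\sqrt2}\sum_{a}\sum_\pm\pm\,\Pi^0_n\Pi^a_n\Phi_{a\pm e}.
$$

The two vectors with $a\pm e=0$ have norm $O(g^{-3/2})$ by (C). In the other $2z-2$ vectors, the site $a\pm e$ is neither the origin nor one of its neighbours. By (A), (B) and (13), their mutual scalar products are $O(g^{-3})$, and their overlaps with $\psi$ are exponentially small. Thus $\langle\psi,\Pi_nV\Pi_n\psi\rangle=O(tg^{-2})$, and

$$
\|\Pi_nV\Pi_n\psi\|^2=(z-1)\,t^2\sum_lp_l\,q_{n-l,n-l}+o(t^2g^{-5/2}).
$$

Lemma 3 and the central limit theorem for $p_l$ give

$$
g^{5/2}\sum_lp_l\,q_{n-l,n-l}=\int\phi(\sqrt2y-x)\,\phi(x)F(x)\,dx+o(1).
$$

The product $\phi(\sqrt2y-x)\phi(x)$ is $\phi(y)/\sqrt2$ times a normal density in $x$, with mean $y/\sqrt2$ and variance $\frac12$. Convolution with the Gaussian in $F$ raises the variance to $\frac32$. The integral therefore equals $2^{-1/2}\phi(y)(2/3)^{1/4}F(y/\sqrt3)$, and Lemma 2 gives (6) for $\psi$.

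It remains to pass from $\psi$ to $\psi'$. By (9), the projectors $P_n$ are norm continuous as $t$ is lowered to zero. So $P_n=0$ for $n<0$, and $P_0$ is the rank-one projector on $\Psi_0$.

Put $\chi=h_0^{-1}(1-\Pi_0)V\Phi_0$. Since $V\Phi_0=-t\sum_a\Phi_a$, the Poisson law gives $\|\chi\|\le Ctg^{-2}$. Moreover,

$$
\|H_{K=0}(\Phi_0-\chi)\|=\|\Pi_0V\Phi_0-V\chi\|\le zte^{-g^2}+Ct^2g^{-2}\le Cg^{-2/3}.
$$

All the spectrum other than $E_0$ lies above $\frac12$. With a suitable phase we therefore have $\|\Psi_0-\Phi_0\|\le Cg^{-2/3}$, and hence $\|\psi'-\psi\|\le Cg^{-2/3}$.

Replacing $\psi$ by $\psi'$ changes $P_n\psi$ by $o(g^{-1/2})$. By Theorem 1 it changes $(H_{K=0}-n)P_n\psi$ by $O(\tau g^{-2/3})=o(tg^{-5/4})$. Both changes are absorbed by the errors in (11). Finally, the factor $1/\omega$ is constant across a line up to a relative error $O(g^{-2})$. ∎

## 4. Polaron band structure

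We now show that the scale $\tau$ in Theorem 1 is attained, and that the bands merge well before $t$ reaches $g$. Throughout this section $T=0$.

**Theorem 4.**

*(a) Under the hypotheses of Theorem 1, with $c$ small and $g_0$ large enough, the set $\operatorname{spec}\mathcal H\cap[n-\frac12,n+\frac12]$ has diameter at least $\tau$ for every integer $n\ge g^2$.*

*(b) Let $g\to\infty$ with $\tau\to\infty$ and $t/g\to0$. For every $\delta>0$ and all large $g$, there is an energy above which $\operatorname{spec}\mathcal H$ has no gap longer than $\delta$.*

*(c) Let $t=\kappa g^{3/4}$ with $\kappa>0$ fixed, and let $\mathcal J$ be a nonempty open interval. The weight of the $K$-averaged spectral function in $\mathcal J+\mathbb Z$ stays bounded away from zero as $g\to\infty$.*

*Proof of (a).* Multiply (9) by $w-n$ and integrate over the circle of radius $\delta=1/\ln g$. The terms with $k\ge2$ contribute $O(\delta\eta^2)$, so

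$$
\|(H_K-n)P_n-\Pi_nV\Pi_n\|\le C\tau^2\ln g . \tag{17}
$$

The $K$-average of $e^{-iK\cdot a}V$ is $-t\mathcal T_a$. Hence, for some $K$,

$$
\|\Pi_nV\Pi_n\|\ge t\,\|\Pi^0_n\Pi_n^a\|=t\max_{0\le l\le n}|d_{ll}| .
$$

The Plancherel–Rotach formula (Ref. [15], Theorem 8.22.8) states that, uniformly for bounded $s$,

$$
\mathcal L^0_l\big(4l+2+2(2l)^{1/3}s\big)=(-1)^l(2l)^{-1/3}[\operatorname{Ai}(s)+o(1)].
$$

Let $l$ be the integer nearest to $(g^2+g^{2/3})/2$. Then $g^{2/3}|d_{ll}|\to\operatorname{Ai}(-1)>0.53$. The operator $V$ changes sign under $K\to K+(\pi,\dots,\pi)$. So (17) gives spectrum of the $n$-th band both above $n+\tau/2$ and below $n-\tau/2$. ∎

For (b) and (c) we follow special states through one phonon period by the usual adiabatic expansion. Let $\Lambda$ be the set of sites at most two steps from the origin, and use the coordinates $\xi_k=X_k/\ell$ for $k\in\Lambda$, where $\ell>0$. A function $f\in L^2(d\xi)$ stands for the state with the electron at $0$, wave function $f$ on $\Lambda$, and the vacuum elsewhere. Let $\mathcal C$ be the cone on which $\xi_0>\xi_k$ for all other $k\in\Lambda$.

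**Lemma 4.** *Fix $\kappa>0$. Let $g\to\infty$ with $g\ell^3\to\infty$, $\ell/g\to0$ and $t=\kappa g^{3/4}\ell^{1/4}$. For every $f\in L^2(\mathcal C)$,*

$$
\|e^{-2\pi i\mathcal H}f-e^{-2\pi i\mathcal E}f\|\to0,\qquad\mathcal E(\xi)=-\frac{\kappa^2}2\sum_a(\xi_0-\xi_a)^{-1/2}.
$$

*Proof.* By density we may take $f\in C_c^\infty(\mathcal C)$. Constants in this proof may depend on $f$ and $\kappa$.

Factor $e^{-i\theta h_0}$ out of every electronic component. This factor equals 1 at $\theta=2\pi$. The Schrödinger equation becomes

$$
i\partial_\theta\psi=(\Delta+Y-tA)\psi,
$$

where $A$ is the adjacency matrix. The operators $\Delta$ and $Y$ are diagonal in the electron site $k$ and vanish at $k=0$. For $k\in\Lambda\setminus\{0\}$, evolving $h_k-h_0=g(X_0-X_k)$ with $h_0$ gives

$$
\Delta_k=2g^2(1-\cos\theta)+g\ell(\xi_0-\xi_k)\cos\theta,\qquad Y_k=-\frac{2ig}\ell\sin\theta\,(\partial_{\xi_0}-\partial_{\xi_k}).
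$$

Put

$$
\epsilon=(g\ell^3)^{-1/4},\qquad\theta_0=(\ell/g)^{1/2},\qquad\rho=1+\operatorname{dist}(\theta,2\pi\mathbb Z)/\theta_0 .
$$

Then $t=\kappa\epsilon g\ell$ and $g\ell\theta_0=\epsilon^{-2}$. On the support of $f$, $\Delta_k$ is bounded above and below by positive multiples of $g\ell\rho^2$. The coefficient of $Y_k$ is $O(g\ell\epsilon^2\rho)$.

Let $\psi^{(0)}$ have the electron at the origin and the wave function

$$
f\,\exp\Big(it^2\int_0^\theta\sum_a\Delta_a^{-1}\,d\theta'\Big).
$$

The phase and its $\xi$-derivatives are bounded, since $t^2\theta_0/g\ell=\kappa^2$. For $j=1,2$, put $\psi^{(j)}=\Delta^{-1}(tA-Y)\psi^{(j-1)}$ at the sites $k\neq0$, and $\psi^{(j)}=0$ at the origin. These vectors are supported on sites of $\Lambda$, and

$$
\psi^{(1)}=O(\epsilon\rho^{-2}),\qquad\psi^{(2)}=O(\epsilon^2\rho^{-3}).
$$

The same bounds hold for their $\xi$-derivatives, and a $\theta$-derivative costs a factor $O(1/\theta_0)$.

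By construction, $\psi^{(0)}+\psi^{(1)}+\psi^{(2)}$ solves the Schrödinger equation up to the remainder

$$
(Y-tA)\psi^{(2)}-i\partial_\theta(\psi^{(1)}+\psi^{(2)})=O\big(\epsilon\,\theta_0^{-1}\rho^{-2}\big).
$$

The norm of the remainder has integral $O(\epsilon)$ over $[0,2\pi]$. By Duhamel's formula, the true solution differs from $\psi^{(0)}$ by $O(\epsilon)$. Finally,

$$
t^2\int_0^{2\pi}\frac{d\theta}{\Delta_a}\to\kappa^2\int_{-\infty}^\infty\frac{ds}{s^2+\xi_0-\xi_a}=\frac{\pi\kappa^2}{\sqrt{\xi_0-\xi_a}} .\qquad∎
$$

*Proof of (b).* Apply Lemma 4 with $\kappa=1$ and $\ell=t^4/g^3$. The function $\mathcal E$ takes every negative value on $\mathcal C$. Choosing $f$ with small support gives an approximate eigenvector of $e^{-2\pi i\mathcal H}$ for any prescribed point of the unit circle. Finitely many such choices show that, for large $g$, the spectrum of $\mathcal H$ modulo 1 meets every arc of length $\delta$.

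Moreover, $\operatorname{spec}\mathcal H+1\subset\operatorname{spec}\mathcal H$. Indeed, an approximate eigenvector can be chosen with the electron and all phonons in a finite region, and one phonon can then be added far away. This proves (b). ∎

*Proof of (c).* Take $\ell=1$. The $K$-averaged spectral function is the spectral measure of $\mathcal H$ in the state $\Omega_0=c_0^\dagger\Omega$.

Choose a continuous 1-periodic function $0\le u\le1$ that vanishes outside $\mathcal J+\mathbb Z$ and equals 1 on some interval. Multiplication by $e^{-2\pi i\mathcal E}$ is unitary on $L^2(\mathcal C)$, so Lemma 4 extends to all integer powers of $e^{-2\pi i\mathcal H}$. Approximating $u$ uniformly by trigonometric polynomials gives $u(\mathcal H)f\to u(\mathcal E)f$.

Let $f$ be the restriction of the Gaussian $\Omega_0$ to $\{\xi\in\mathcal C:u(\mathcal E)=1\}$. It is nonzero and independent of $g$, and $\langle\Omega_0,u(\mathcal H)f\rangle\to\|f\|^2$. The Cauchy–Schwarz inequality yields

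$$
\liminf_{g\to\infty}\,\langle\Omega_0,u(\mathcal H)\Omega_0\rangle\ge\|f\|^2>0 .\qquad∎
$$

## 5. Conclusions

We have extended the separation of the lowest polaron band, observed on clusters in Ref. [3], to a theorem about the whole spectrum of the infinite lattice. The results are as follows.

(i) For large $g$ and $t/\omega_0\le cg^{2/3}/\ln g$, all phonon sidebands are separated by true gaps, at every temperature.

(ii) Every band with $n\ge g^2$ then has diameter of order $tg^{-2/3}$. For $g^{2/3}\ll t/\omega_0\ll g$ the high-energy gaps shrink to zero. Up to a logarithm, the boundary is $\lambda\alpha^2\sim1$. This is a third criterion inside the small-polaron region $\lambda>1$, $g^2>1$.

(iii) The dominant sidebands of the spectral function have the root-mean-square width

$$
\Gamma_n\simeq\sqrt{zF(y)}\;t\,g^{-3/4}\,[\tanh(\omega_0/2T)]^{1/8}.
$$

To leading order it is independent of momentum, and at fixed $y$ it decreases on heating.

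(iv) The optical lines obey the corresponding law (6). They are much broader in the high-frequency wing of the absorption band than in the low-frequency wing.

(v) A finite fraction of the density of states lies between the lines already at $t/\omega_0\sim g^{3/4}$, well below the estimate $t/\omega_0\sim g$.

These results are asymptotic, and the constants $c,C,g_0$ have not been evaluated, so they give no error bars in the crossover region $g\sim1$. We have not determined the full shape of an individual line, or whether the logarithms in the hypotheses can be removed.

## Appendix

Here we prove Lemma 1. An estimate of the same order for $l=O(g^2)$ is contained in Lemma 7 of Ref. [16]. We need uniformity in $l$, which we obtain from the classical Liouville–Green and Sonin methods.

Let $m=l+k$ with $k\ge0$, and put $r_0=\sqrt2g$, so that $k\le r_0^2/8$. The function $v(r)=\sqrt{2r}\,\mathcal L_l^k(r^2)$ satisfies $\int_0^\infty v^2dr=1$ and [15]

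$$
v''+Qv=0,\qquad Q=4l+2k+2-r^2-\frac{k^2-1/4}{r^2}.
$$

We must bound $|d_{ml}|^2=v(r_0)^2/2r_0$. For $r\ge r_0/2$ and large $g$,

$$
r\le-Q'\le3r,\qquad|Q''|\le4,\qquad|Q'''|\le6/r .
$$

On any half-line where $Q\le0$, the function $v^2$ is convex and integrable, and hence nonincreasing. If $Q(3r_0/4)\le0$, this gives $v(r_0)^2\le4/r_0$, and both claims follow.

Otherwise $Q$ has a zero $r_*>3r_0/4$. Put $\rho=r_*^{-1/3}$ and $r_1=r_*-L\rho$, where $L$ is a large absolute constant. Write $s=r_*-r$. On $[2r_*/3,r_*)$, $Q$ is comparable to $r_*s$, and the $j$-th derivative of $Q^{-1/2}$ is $O(Q^{-1/2}s^{-j})$ for $j\le3$.

For any smooth function $f$, the differential equation implies

$$
S'=\big(fQ'+2f'Q+\tfrac12f'''\big)v^2,\qquad S:=f\,(v'^2+Qv^2)-f'vv'+\tfrac12f''v^2 .
$$

Take $f=\chi Q^{-1/2}$, where $\chi$ rises from 0 to 1 on $[2r_*/3,5r_*/6]$ with $\chi^{(j)}=O(r_*^{-j})$. Then $S'=(2\chi'\sqrt Q+f'''/2)\,v^2$. This coefficient is bounded on the interval where $\chi$ rises, so $|S(5r_*/6)|\le C$.

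Put $W=Q^{-1/2}(v'^2+Qv^2)$. On $[5r_*/6,r_1]$ we have $s\sqrt Q\ge cL^{3/2}$, and therefore $S\ge W/2$ for large $L$. On the same interval $|S'|\le CW/(r_*s^4)$. Integration gives

$$
\max W\le C+CL^{-3}\max W .
$$

Fixing $L$ large enough, we obtain $W\le C$ on $[5r_*/6,r_1]$.

The Sonin function $v^2+v'^2/Q=W/\sqrt Q$ has derivative $-Q'v'^2/Q^2\ge0$ on $[r_0/2,r_*)$. Evaluating it at $5r_*/6$ and at $r_1$ gives

$$
v^2\le C/r_*\ \text{ on }[r_0/2,\,5r_*/6],\qquad v^2\le C\rho\ \text{ on }[r_0/2,\,r_1]. \tag{18}
$$

At $r_1$ we also have $v^2+\rho^2v'^2\le C\rho$. Since $|Q|\le C\rho^{-2}$ on $[r_1,r_*]$, Gronwall's inequality carries this bound up to $r_*$. Beyond $r_*$ the function $v^2$ is nonincreasing. Thus $v(r_0)^2\le C\rho\le Cr_0^{-1/3}$, which is the first claim.

If $l\ge g^2$, then $Q(6r_0/5)>0$, so $r_0\le5r_*/6$. The first bound in (18) then gives the second claim. ∎

## References

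[1] V. Perebeinos and P. B. Allen, Phys. Rev. Lett. **85**, 5178 (2000).

[2] T. Holstein, Ann. Phys. (N.Y.) **8**, 325 and 343 (1959).

[3] H. Fehske, J. Loos and G. Wellein, *Spectral properties of the 2D Holstein polaron*, arXiv:cond-mat/9709011.

[4] S. Ciuchi, F. de Pasquale, S. Fratini and D. Feinberg, *Dynamical mean-field theory of the small polaron*, arXiv:cond-mat/9703118.

[5] G. L. Goodvin, M. Berciu and G. A. Sawatzky, Phys. Rev. B **74**, 245104 (2006).

[6] P. Mitrić, V. Janković, N. Vukmirović and D. Tanasković, *Spectral functions of the Holstein polaron: exact and approximate solutions*, arXiv:2112.15542.

[7] Q. Gao and Y. Wan, *Finite-temperature spectral functions of lattice polarons with process tensors*, arXiv:2610.27582.

[8] M. R. Carbone et al., *Finite-temperature Green's function cluster expansion from thermofield doubles: Breakdown of the polaron picture*, arXiv:2608.18267.

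[9] I. G. Lang and Yu. A. Firsov, Zh. Eksp. Teor. Fiz. **43**, 1843 (1962).

[10] A. S. Alexandrov and J. Ranninger, Phys. Rev. B **45**, 13109 (1992).

[11] A. Chubukov, I. Esterlis, A. Abanov and N. Prokof'ev, *Breakdown of the Migdal-Eliashberg theory for electron-phonon systems. Role of polarons/bi-polarons*, arXiv:2604.14294, Appendix E.

[12] R. Mavi and J. Schenker, *Localization in the disordered Holstein model*, arXiv:1709.06621.

[13] J. Casanova, G. Romero, I. Lizuain, J. J. García-Ripoll and E. Solano, *Deep strong coupling regime of the Jaynes-Cummings model*, arXiv:1008.1240.

[14] A. Boutet de Monvel and L. Zielinski, *Oscillatory behavior of large eigenvalues in quantum Rabi models*, arXiv:1711.03366.

[15] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975), Secs. 5.1 and 8.22.

[16] Z. He, *Wigner entropy below vacuum: physical counterexamples and stability limits*, arXiv:2609.13312.
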